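\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Optimal protection against leakage of states from a subspace
via an exactly solvable super-Zeno scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the best super-Zeno sequence for any number of pulses. A subspace
is to be protected for a time $T$ by $N$ instantaneous kicks, against an
unknown time-independent Hamiltonian whose spectrum has width at most
$\Omega$. With $n=N+1$, the intervals that minimize the worst-case leakage
satisfy $\tan(\Omega\Delta_j/2)=\sin[(j+\frac12)\pi/n]/\sinh\sigma$, where
$\sigma$ is fixed by $\sum_j\Delta_j=T$. The worst-case leakage probability
is then exactly $\sech^2(n\sigma)$. The result is nonperturbative and holds
in every dimension, with or without an environment. Any other choice of
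intervals or kick phases is strictly worse, and no choice gives any
guarantee once $\Omega T\geq n\pi$. At short times the worst-case leakage is
at least $8.7$ times smaller than that of the four-pulse sequence used in
NMR experiments, and the gain over the Uhrig sequence grows exponentially
with $N$. We also obtain the exact number of kicks needed for a given
leakage, and the optimal $\pi$-pulse sequence against dephasing by a bounded
bath.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
A quantum system can be held inside a subspace by frequent measurements,
which is the quantum Zeno effect~\cite{misra,facchi02}, or by frequent
unitary kicks~\cite{facchi04}. Dhar, Grover and Roy showed that unequally
spaced inverting pulses suppress leakage far better than periodic ones, and
called this the super-Zeno effect~\cite{dhar}. They posed the problem of
choosing the intervals to minimize the leakage, bounded the number of pulses
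required, and found short sequences that cancel the first few orders in
time. Uhrig's dynamical decoupling sequence~\cite{uhrig} cancels $N$ orders
with $N$ pulses for every $N$~\cite{yang}. It applies to state
protection~\cite{mukhtar}, obeys rigorous error bounds~\cite{uhriglidar},
and has remained the benchmark for a general bounded Hamiltonian. Recent
constructions include Zeno sequences based on Trotter
formulas~\cite{dizaji} and high-order decoupling at weak
coupling~\cite{kim}. All of these schemes are designed around the order of
the error. The order does not determine how large the error is.

On the experimental side, Singh, Arvind and Dorai used the four-pulse
sequence of Ref.~\cite{dhar} to protect a product state, the singlet state
and a two-dimensional subspace of two NMR qubits~\cite{singh}. The same
sequence underlies a recent proposal to protect anticoherent spin
subspaces~\cite{chryss}. For Gaussian dephasing, where the error is given by
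a filter function, numerically optimized timings can outperform Uhrig's
sequence~\cite{biercuk,uys}. In that setting Khodjasteh, Erd\'elyi and Viola
proved a lower bound on the error at a fixed minimum pulse spacing, up to
constants in the exponent. They also observed that optimized timings cross
over from Uhrig's to nearly equal spacing~\cite{kev} (see also
Ref.~\cite{hodgson}). To our knowledge, neither the smallest attainable
leakage nor the sequence attaining it has been determined for a general
bounded Hamiltonian.

This work solves the worst-case problem exactly, in two parts: (i) a sequence
in closed form, with a leakage bound valid for all Hamiltonians of a given
spectral width, and (ii) a proof that every other sequence does worse. Our
intervals resemble the Chebyshev phases that Yoder, Low and Chuang found for
fixed-point search~\cite{ylc}, and part (ii) uses the polynomial description
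of two-level pulse sequences~\cite{lyc,haah}. A general Hamiltonian does not
split into two-level blocks, so part (i) needs a different method. We obtain
it from a maximum principle for the eigenvalues of a product of matrices.

Sec.~\ref{theory} sets up the scheme and the measure of performance.
Sec.~\ref{main} states the optimal sequence, proves the two parts, and
compares the result with earlier sequences. Sec.~\ref{concl} discusses the
scope of the result.

\section{The super-Zeno scheme}
\label{theory}
Let ${\cal H}={\cal P}\oplus{\cal Q}$ be finite-dimensional, where the
protected subspace ${\cal P}$ and its orthogonal complement ${\cal Q}$ are
both nonzero, with projectors ${\bf P}$ and ${\bf Q}$. An environment may be
included in ${\cal H}$, with the projectors acting on it as the identity.
The inverting pulse of Ref.~\cite{dhar} is
\begin{equation}
{\bf J}={\bf Q}-{\bf P}=e^{i\pi{\bf P}} .
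\end{equation}
We allow the wider class of kicks ${\bf K}_j=e^{i\alpha_j{\bf P}}$ with
arbitrary phases. A sequence of $N$ kicks has $n=N+1$ intervals
$\Delta_j\geq0$ with sum $T$, and its propagator is ($\hbar=1$)
\begin{equation}
W=e^{-iH\Delta_N}{\bf K}_N\cdots e^{-iH\Delta_1}{\bf K}_1e^{-iH\Delta_0}.
\label{W}
\end{equation}
Sequences with fewer kicks are included by setting some $\alpha_j=0$.

The largest probability of leaking into ${\cal Q}$ from a state in
${\cal P}$ is $\Vert{\bf Q}W{\bf P}\Vert^2$, in the operator norm. All that
is known about $H$ is that its spectrum lies in an interval of length
$\Omega$. For example, $\Vert H\Vert\leq E$ gives $\Omega=2E$. The
performance that a sequence guarantees is therefore
\begin{equation}
\delta=\sup_H\Vert{\bf Q}W{\bf P}\Vert^2 ,
\label{delta}
\end{equation}
with the supremum taken over all such $H$. We call $\delta$ the worst-case
leak fraction.

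Uhrig's sequence applies ${\bf J}$ at the times
$t_k=\frac T2[1-\cos(k\pi/n)]$, $k=1,\dots,N$. Its intervals are
\begin{equation}
\Delta_j^{\rm U}=T\sin\frac{\pi}{2n}\,\sin\theta_j,\qquad
\theta_j=\frac{(j+\frac12)\pi}{n}.
\label{udd}
\end{equation}
For $N=4$ this is the sequence of Refs.~\cite{dhar,singh}, whose first two
intervals are $(3-\sqrt5)T/8$ and $T/4$.

\section{Optimal super-Zeno strategies}
\label{main}
\subsection{The optimal sequence}
For $\sigma>0$ define
\begin{equation}
a(\theta)=2\arctan\frac{\sin\theta}{\sinh\sigma},\qquad
\Theta_n(\sigma)=\sum_{j=0}^{n-1}a(\theta_j).
\label{adef}
\end{equation}
As $\sigma$ goes from $0$ to $\infty$, $\Theta_n$ decreases strictly from
$n\pi$ to $0$.

\medskip
\noindent{\bf Theorem:}
{\em Let $0<\Omega T<n\pi$, and let $\sigma$ solve
$\Theta_n(\sigma)=\Omega T$. The minimum of $\delta$ over all sequences of
$N=n-1$ kicks and duration $T$ is
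\begin{equation}
\delta_*=\sech^2(n\sigma).
\label{opt}
\end{equation}
It is attained by exactly one sequence, namely
\begin{equation}
{\bf K}_j={\bf J},\qquad
\Delta_j=\frac2\Omega\arctan\frac{\sin\theta_j}{\sinh\sigma}.
\label{seq}
\end{equation}
If $\Omega T\geq n\pi$, every sequence has $\delta=1$.}
\medskip

The optimal sequence uses the same pulses as the original scheme and changes
only the delays. It tends to Eqn.~(\ref{udd}) as $\Omega T\to0$, and to
equal intervals $\pi/\Omega$ as $\Omega T\to n\pi$. We prove that it has
$\delta\leq\delta_*$ in Sec.~\ref{upper}, and prove the remaining assertions
in Sec.~\ref{lower}.

\subsection{Subspace preservation for all Hamiltonians}
\label{upper}
Let $E_0$ be the smallest eigenvalue of $H$, and put $A=(H-E_0)/\Omega$ and
$B={\bf J}A{\bf J}$. Write $A_j=A$ for even $j$ and $A_j=B$ for odd $j$, and
define
\begin{equation}
U(A,B)=e^{-ia(\theta_{n-1})A_{n-1}}\cdots e^{-ia(\theta_0)A_0}.
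\end{equation}
For the sequence in Eqn.~(\ref{seq}), $W={\bf J}^NU(A,B)$ up to a phase.
Since $U(B,A)={\bf J}U(A,B){\bf J}$, we have
\begin{equation}
2\,{\bf Q}U(A,B){\bf P}={\bf Q}\,[U(A,B)-U(B,A)]\,{\bf P}.
\end{equation}
It is therefore enough to prove that
\begin{equation}
\Vert U(A,B)-U(B,A)\Vert\leq2\sech(n\sigma)
\label{swap}
\end{equation}
for any two Hermitian matrices with spectra in $[0,1]$.

We shall shift all the angles $\theta_j$ by a common complex amount, and
control the eigenvalues of $U(B,A)^{-1}U(A,B)$ through their behavior at
shifts where the product has a mirror symmetry. Complexifying a phase and
using subharmonicity is a device familiar from Herman's work on Lyapunov
exponents~\cite{herman}. Two standard facts are needed~\cite{ransford}.
First, the logarithm of the spectral radius of an analytic matrix function
is subharmonic~\cite{vesentini}. Second, a subharmonic function on a strip,
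or on a slit strip, is nonpositive if it is bounded above and its upper
limit is nonpositive at all but finitely many boundary points (the extended
maximum principle).

\medskip
\noindent{\bf Complex intervals:}
The function $a(\theta)$ has logarithmic singularities, which we remove
first. Consider the strip $0\leq\re\theta\leq\pi$, made compact by adding
the points $\pm i\infty$. On it, $\sin\theta/\sinh\sigma$ lies in the closed
right half-plane, with $\infty$ included. The map
$\kappa\mapsto2\kappa/(1-\kappa^2)$ is a homeomorphism from the half-disc
$|\kappa|\leq1$, $\re\kappa\geq0$ onto this half-plane. It is conformal in
the interior and maps the segment $[-i,i]$ onto itself. Let $\kappa(\theta)$
be the preimage of $\sin\theta/\sinh\sigma$, and set
\begin{equation}
a_r(\theta)=4\arctan[r\kappa(\theta)],\qquad 0\leq r<1 .
\end{equation}
This function is jointly continuous in $(r,\theta)$, analytic inside the
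strip, and zero for $r=0$. By the double-angle formula for the tangent,
$a_r(\theta)\to a(\theta)$ for real $\theta$ as $r\to1$. It has the
symmetries
\begin{equation}
a_r(\pi-\theta)=a_r(\theta),\qquad
a_r(\bar\theta)=\overline{a_r(\theta)} .
\label{sym}
\end{equation}
For $|w|<1$ one has
$\re\arctan w=\frac12\arctan[2\re w/(1-|w|^2)]$. Hence
\begin{align}
&0\leq\re a_r(\theta)\leq\gamma_r\equiv4\arctan r<\pi,\label{re1}\\
&\re a_r(iy)=\re a_r(\pi+iy)=0\quad(|y|\leq\sigma).\label{re2}
\end{align}

Let $S$ be the narrower strip $0\leq\re\phi\leq\pi/n$, again with
$\pm i\infty$ added. For $\phi\in S$ and $0\leq j<n$ put
\begin{equation}
c_j=a_r(\phi+j\pi/n),\qquad c_{j+n}=-c_j ,
\end{equation}
and define the invertible matrix
\begin{equation}
M_r(\phi)=F_{2n-1}\cdots F_1F_0,\qquad F_j=e^{-ic_jA_j}.
\end{equation}
At the center $\phi=\pi/2n$ we have $c_j=c_{n-1-j}=a_r(\theta_j)$, so that
$F_{2n-1-j}=e^{ic_jA_{j+1}}$ for $0\leq j<n$. Therefore
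\begin{equation}
\lim_{r\to1}M_r(\pi/2n)=U(B,A)^{-1}U(A,B).
\label{center}
\end{equation}

\medskip
\noindent{\bf Eigenvalues on the edges of the strip:}
On the edge $\phi=iy$, Eqn.~(\ref{sym}) gives $c_{2n-j}=-\bar c_j$, and thus
$F_{2n-j}=F_j^\dagger$, for $1\leq j\leq n-1$. With $G=F_{n-1}\cdots F_1$,
\begin{equation}
M_r=G^\dagger e^{ic_0A_n}G\,e^{-ic_0A_0}.
\end{equation}
On the edge $\phi=\pi/n+iy$ it gives $F_{2n-2-j}=F_j^\dagger$ for
$0\leq j\leq n-2$. With $G'=F_{n-2}\cdots F_0$,
\begin{equation}
G'M_rG'^{-1}=G'e^{ic_{n-1}A_{2n-1}}G'^\dagger e^{-ic_{n-1}A_{n-1}}.
\end{equation}
(Empty products equal the identity.) On both edges, then, $M_r$ is similar to
a matrix $G^\dagger e^{icA'}Ge^{-icA''}$, where $G$ is invertible,
$A',A''\in\{A,B\}$, and $c$ is $a_r(iy)$ or $a_r(\pi+iy)$.

The eigenvalues of such a product are located by a numerical-range
argument~\cite{williams}. If $\mu$ is an eigenvalue with eigenvector $\xi$,
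and $\chi=e^{-icA''}\xi$, then
\begin{equation}
\mu=\frac{\langle G\chi|e^{icA'}|G\chi\rangle}
{\langle\chi|e^{icA''}|\chi\rangle}.
\end{equation}
The numerator and the denominator are positive combinations of numbers
$e^{ic\lambda}$ with $0\leq\lambda\leq1$. These numbers have arguments in
$[0,\re c]$, and $\re c<\pi$. Both are thus nonzero with arguments in
$[0,\re c]$, and
\begin{equation}
|\arg\mu|\leq\re c .
\label{edge}
\end{equation}
The factor $G$ may be far from unitary, but it does not enter this bound.

\medskip
\noindent{\bf Eigenvalues inside the strip:}
Let $u_r(\phi)\in[0,\pi]$ be the largest value of $|\arg\mu|$ among the
eigenvalues of $M_r(\phi)$. It is jointly continuous in $(r,\phi)$, because
the eigenvalues vary continuously and never vanish. Since $S$ is compact,
$\hat u(r)=\max_Su_r$ is continuous as well.

Suppose that $\hat u(r)<\pi$. No eigenvalue then lies on the negative real
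axis, and the principal logarithm $\ln M_r(\phi)$ is analytic inside $S$.
Writing ${\rm spr}$ for the spectral radius,
\begin{equation}
u_r=\max_\pm\,\ln{\rm spr}\big(e^{\pm i\ln M_r}\big),
\end{equation}
so $u_r$ is subharmonic. Eqns.~(\ref{re1}) and (\ref{edge}) and the maximum
principle now give $\hat u(r)\leq\gamma_r$.

It follows that $[0,1)$ is the union of the two disjoint, relatively closed
sets $\{r:\hat u(r)\leq\gamma_r\}$ and $\{r:\hat u(r)=\pi\}$. The first
contains $r=0$, where $M_r$ is the identity. By connectedness the second is
empty. Hence $u_r$ is subharmonic for every $r<1$.

\medskip
\noindent{\bf Estimating the leakage:}
Consider
\begin{equation}
h(\phi)=2\re\arctan\frac{\sin n\phi}{\sinh n\sigma}.
\end{equation}
This function is bounded and harmonic inside $S$. On both edges its boundary
value is $0$ for $|\im\phi|<\sigma$ and $\pi$ for $|\im\phi|>\sigma$. By
Eqns.~(\ref{re2}) and (\ref{edge}), $u_r$ vanishes on the first part of the
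boundary, and it is at most $\pi$ on the second. The extended maximum
principle gives $u_r\leq h$, and in particular
\begin{equation}
u_r(\pi/2n)\leq2\arctan\frac1{\sinh n\sigma}=2\arcsin(\sech n\sigma).
\end{equation}
Let $r\to1$. Every eigenvalue $\mu$ of the unitary matrix in
Eqn.~(\ref{center}) then satisfies $|\mu-1|\leq2\sech n\sigma$. This proves
Eqn.~(\ref{swap}), and with it $\delta\leq\delta_*$.

The bound does not depend on the dimension. It extends to bounded operators
on a separable Hilbert space: compress $A$ and $B$ to an increasing,
exhausting family of finite-dimensional subspaces and take the strong limit
in Eqn.~(\ref{swap}).

\subsection{Optimality of the sequence}
\label{lower}
In this subsection $\sigma>0$ is arbitrary and $\epsilon=\sech n\sigma$. We
show that for any sequence of the form (\ref{W}),
\begin{equation}
\delta\leq\epsilon^2\quad\Longrightarrow\quad\Omega T\leq\Theta_n(\sigma).
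\label{converse}
\end{equation}
Since $\Theta_n$ is strictly decreasing and smaller than $n\pi$, this gives
$\delta\geq\delta_*$ for $\Omega T<n\pi$, and $\delta=1$ for
$\Omega T\geq n\pi$.

\medskip
\noindent{\bf Two-level test Hamiltonians:}
Choose unit vectors $|p\rangle\in{\cal P}$ and $|q\rangle\in{\cal Q}$, and
let $Z=|p\rangle\langle p|-|q\rangle\langle q|$ and
$X=|p\rangle\langle q|+|q\rangle\langle p|$. The Hamiltonians
\begin{equation}
H=\tfrac12z\Omega\,(Z\cos\beta+X\sin\beta),\qquad0\leq z\leq1,
\label{test}
\end{equation}
are all admissible, and they and the kicks preserve the span of $|p\rangle$
and $|q\rangle$. Put $D_0=1$, $D_j={\bf K}_j\cdots{\bf K}_1$ and
$X_j=D_j^\dagger XD_j$. On this span $W=D_NV$, where $V=V_N\cdots V_0$ and
\begin{equation}
V_j=\cos b_j-i\sin b_j\,(Z\cos\beta+X_j\sin\beta),
\label{Vj}
\end{equation}
with $b_j=z\Omega\Delta_j/2$. Each $X_j$ is off-diagonal, so the diagonal
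entries of $V$ contain only even powers of $\sin\beta$ and the off-diagonal
entries only odd powers. With $x=\cos\beta$,
\begin{equation}
\langle p|V|p\rangle=f_z(x),\qquad\langle q|V|p\rangle=g_z(x)\sin\beta,
\end{equation}
where $f_z$ and $g_z$ are polynomials of degree at most $n$ and $n-1$.
Unitarity gives
\begin{equation}
|f_z(x)|^2+(1-x^2)|g_z(x)|^2=1 ,
\label{unit}
\end{equation}
which holds for all real $x$ because it is a polynomial identity.

If $\delta\leq\epsilon^2$, then $|f_z(x)|^2\geq1-\epsilon^2>0$ on the
rectangle $|x|\leq1$, $0\leq z\leq1$. There is thus a continuous branch of
$\arg f_z(x)$ on the rectangle that vanishes at $z=0$, where $f_0=1$. Since
$f_z(\pm1)=e^{\mp iz\Omega T/2}$, the argument of $f\equiv f_1$ decreases by
exactly $\Omega T$ as $x$ goes from $-1$ to $1$.

On the real axis $R=|f|^2$ is a real polynomial of degree at most $2n$, with
\begin{equation}
\begin{gathered}
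1-\epsilon^2\leq R(x)\leq1\quad(|x|\leq1),\\
R(x)\geq1\quad(|x|\geq1).
\end{gathered}
\label{class}
\end{equation}
For $\im\zeta>0$, let $\psi(\zeta)=\arg[(\zeta-1)/(\zeta+1)]\in(0,\pi)$ be
the angle that $[-1,1]$ subtends at $\zeta$. For any polynomial obeying
Eqn.~(\ref{class}) define
\begin{equation}
\Phi(R)=\sum_{R(\zeta)=0,\ \im\zeta>0}\psi(\zeta),
\end{equation}
counting multiplicities. A root of $f$ at $\bar\zeta$ lowers $\arg f$ by
$\psi(\zeta)$ along $[-1,1]$, and a root at $\zeta$ raises it by the same
amount. Hence
\begin{equation}
\Omega T\leq\Phi(R),
\label{wind}
\end{equation}
with equality only if all roots of $f$ lie in the lower half-plane. It
remains to maximize $\Phi$ over polynomials of degree at most $2n$ obeying
Eqn.~(\ref{class}).

\medskip
\noindent{\bf Reduction to real roots:}
Any such polynomial can be written as $R=|f_-|^2$ on the real axis, where
$f_-$ has all its roots in the lower half-plane. Closing the contour in the
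upper half-plane shows that the principal value of
$\int\ln f_-(x)\,dx/(x^2-1)$ is $\frac{i\pi}2[\ln f_-(1)-\ln f_-(-1)]$. The
real part of this identity is
\begin{equation}
\Phi(R)=\frac1\pi\int_{-\infty}^\infty\frac{\ln R(x)}{x^2-1}\,dx ,
\label{integral}
\end{equation}
where the integral converges because $R(\pm1)=1$.

The polynomial $R-(1-\epsilon^2)$ is nonnegative on the real axis. We can
therefore write it as $v^2m$, where $v$ is real with all its roots in
$(-1,1)$, and $m>0$ on the real axis. Suppose that $\deg v<n$. Let $s>0$ be
the minimum of $m(x)/(1-x^2)$ on $(-1,1)$, and put
\begin{equation}
\tilde R=R+s\,(x^2-1)\,v^2 .
\end{equation}
Then $\tilde R$ has degree at most $2n$ and obeys Eqn.~(\ref{class}). The
difference $\tilde R-R$ has the sign of $x^2-1$, so
$\Phi(\tilde R)>\Phi(R)$ by Eqn.~(\ref{integral}). Moreover
$m-s(1-x^2)$ has a real root, so the factor $v$ belonging to $\tilde R$ has a
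higher degree than before. After at most $n$ such steps, and a rescaling of
$v$, we arrive at
\begin{equation}
R=1-\epsilon^2+\epsilon^2v^2 .
\label{square}
\end{equation}
Here $v$ has degree $n$ and roots $x_1\geq\dots\geq x_n$ in $(-1,1)$, with
$|v|\leq1$ on $[-1,1]$ and $v(1)=|v(-1)|=1$.

\medskip
\noindent{\bf Comparison with the Chebyshev polynomial:}
We use the comb representation of real-rooted polynomials~\cite{comb}. The
derivative of $\ln v(\zeta)$ is $\sum_k(\zeta-x_k)^{-1}$, whose imaginary
part is negative on the upper half-plane. As the half-plane is convex,
$w=\ln v(\zeta)$ is injective there. Following the real axis shows that its
image ${\cal C}_v$ is the strip $0<\im w<n\pi$ with the slits
\begin{equation}
\im w=k\pi,\quad\re w\leq\ln\ell_k\qquad(1\leq k<n)
\end{equation}
removed. Here $\ell_k\leq1$ is the maximum of $|v|$ on $[x_{k+1},x_k]$, and
the slit is absent if $\ell_k=0$. The rays $x>1$ and $x<-1$ map onto the
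parts of the two outer edges with $\re w>0$.

Let $\psi_v(w)=\psi(\zeta)$. This is a harmonic function on ${\cal C}_v$ with
values in $(0,\pi)$. Its boundary value is $0$ on the outer edges where
$\re w>0$, and $\pi$ on the rest of the boundary apart from the points $0$,
$in\pi$ and infinity. The roots of Eqn.~(\ref{square}) solve
$v=\pm i\sinh n\sigma$, so
\begin{equation}
\begin{gathered}
\Phi(R)=\sum_{j=0}^{n-1}\psi_v(w_j),\\
w_j=\ln\sinh n\sigma+i(j+\tfrac12)\pi .
\end{gathered}
\end{equation}
The points $w_j$ do not depend on $v$.

The Chebyshev polynomial ${\cal T}(\cos\beta)=\cos n\beta$ has all
$\ell_k=1$, and by equioscillation it is the only such $v$. Thus
${\cal C}_{\cal T}\subseteq{\cal C}_v$. On the boundary of
${\cal C}_{\cal T}$ we have $\psi_v\leq\psi_{\cal T}$, since both vanish on
the outer edges where $\re w>0$, and $\psi_{\cal T}=\pi$ elsewhere. The
extended maximum principle gives $\psi_v(w_j)\leq\psi_{\cal T}(w_j)$. The
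inequality is strict if some $\ell_k<1$, because $\psi_v<\pi$ on the added
piece of slit.

For $v={\cal T}$, the roots of $R$ in the upper half-plane are
$\zeta_j=\cos(\theta_j-i\sigma)$. Direct multiplication gives
\begin{equation}
(\zeta_j-1)(\bar\zeta_j+1)=(\sinh\sigma+i\sin\theta_j)^2 ,
\end{equation}
so that $\psi(\zeta_j)=a(\theta_j)$. We conclude that
$\Phi(R)\leq\Theta_n(\sigma)$, with equality only for
$R=1-\epsilon^2+\epsilon^2{\cal T}^2$. Together with Eqn.~(\ref{wind}), this
proves Eqn.~(\ref{converse}).

\medskip
\noindent{\bf Uniqueness:}
Suppose that a sequence has $\Omega T=\Theta_n(\sigma)$ and
$\delta\leq\epsilon^2$, as the sequence (\ref{seq}) does, and set $z=1$. All
the inequalities above are then equalities. The polynomial $f$ is fixed by
its roots $\bar\zeta_j$ and by $f(1)$, and Eqn.~(\ref{unit}) becomes
\begin{equation}
|\langle q|V|p\rangle|^2=\epsilon^2\sin^2n\beta .
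\end{equation}
This fixes $g_1$ up to a constant phase, since all its roots are real. The
phase can be removed by conjugating all the $X_j$ with one diagonal unitary.
We may therefore assume that $V\in{\rm SU}(2)$ is the same function of
$\beta$ as for the sequence (\ref{seq}), whose parameters we mark with a
star.

We now strip off one factor at a time, as in Ref.~\cite{haah}. The
coefficient of $e^{in\beta}$ in $V$ is
\begin{equation}
(-i)^n\Big(\prod_j\sin b_j\Big)Y_N\cdots Y_0,\quad Y_j=\tfrac12(Z-iX_j),
\label{lead}
\end{equation}
and it is nonzero because $\deg f=n$. Its range is that of the rank-one
matrix $Y_N$, which determines $X_N$. Hence $X_N=X_N^*$. The product
$(V_N^*)^{-1}V$ has degree $n-1$ in $e^{i\beta}$, while its $e^{in\beta}$
coefficient is Eqn.~(\ref{lead}) with $b_N$ replaced by $b_N-b_N^*$. Thus
$b_N\equiv b_N^*$ modulo $\pi$, and $V_N=\pm V_N^*$.

Canceling this factor and repeating gives $X_j=X_j^*$ and $b_j\equiv b_j^*$
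modulo $\pi$ for all $j$. Since $b_j\geq0$, $0<b_j^*<\pi/2$ and
$\sum_jb_j=\sum_jb_j^*$, the intervals agree. Finally, $X_j=-X_{j-1}$ forces
${\bf K}_j={\bf J}$. This completes the proof of the theorem.

\subsection{Comparison with earlier sequences}
\label{compare}
The ratio $a(\theta)/\sin\theta$ decreases strictly as $\sin\theta$
increases. For $N\geq2$ the optimal sequence therefore differs from Uhrig's,
and its shortest interval is longer. By the theorem, its worst-case leakage
is strictly smaller for every $0<\Omega T<n\pi$. We now estimate the gain.

\medskip
\noindent{\bf Leakage of the optimal sequence:}
The function $a(\theta)=4\sum_{k\,{\rm odd}}e^{-k\sigma}\sin(k\theta)/k$ is
concave on $[0,\pi]$, so its midpoint sum bounds its integral from above:
\begin{equation}
\Theta_n(\sigma)\geq\frac{8n}\pi\sum_{k=1,3,\dots}\frac{e^{-k\sigma}}{k^2}.
\label{chi}
\end{equation}
Keeping the first term and using $\delta_*\leq4e^{-2n\sigma}$ gives
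\begin{equation}
\delta_*\leq4\left(\frac{\pi\Omega T}{8n}\right)^{2n}.
\end{equation}
As $\Omega T\to0$ at fixed $n$, we have
$\Theta_n\sim4e^{-\sigma}/\sin(\pi/2n)$, and so
\begin{equation}
\delta_*\sim4\left(\frac{\Omega T}4\sin\frac\pi{2n}\right)^{2n}.
\label{short}
\end{equation}

\medskip
\noindent{\bf Leakage of the Uhrig sequence:}
Consider any sequence of ${\bf J}$ pulses at times $t_1,\dots,t_N$, with
$t_0=0$ and $t_n=T$, and take $z=1$ in Eqn.~(\ref{test}). The amplitude
$\langle q|V|p\rangle$ is a trigonometric polynomial in $\beta$ of degree at
most $n$, bounded by $\sqrt\delta$. By Bernstein's inequality its derivative
is at most $n\sqrt\delta$ in modulus. Evaluating the derivative at $\beta=0$
by first-order perturbation theory gives
\begin{equation}
\sqrt\delta\geq\frac1{2n}\Big|\sum_{j=0}^{n-1}(-1)^j
\big(e^{i\Omega t_{j+1}}-e^{i\Omega t_j}\big)\Big| .
\label{filter}
\end{equation}
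For Uhrig's times, the sum has the same modulus as
$\sum_{k=0}^{2n-1}(-1)^ke^{-i(\Omega T/2)\cos(k\pi/n)}$. Expanding in Bessel
functions ${\cal J}_l$, as in Ref.~\cite{uhrig}, we find that the worst-case
leakage $\delta_{\rm U}$ of this sequence obeys
\begin{equation}
\sqrt{\delta_{\rm U}}\geq2\Big|\sum_{k=1,3,\dots}(-i)^{kn}
{\cal J}_{kn}(\Omega T/2)\Big| .
\label{bessel}
\end{equation}
Since $|{\cal J}_l(y)|\leq(y/2)^l/l!$, the terms with $k\geq3$ are negligible
in all the estimates below.

\medskip
\noindent{\bf Gain at short times:}
Eqns.~(\ref{short}) and (\ref{bessel}) give
\begin{equation}
\liminf_{\Omega T\to0}\frac{\delta_{\rm U}}{\delta_*}\geq
\Big[n!\,\sin^n\frac\pi{2n}\Big]^{-2}.
\end{equation}
The right side is $16/9$ for two pulses, exceeds $8.7$ for four, and exceeds
$980$ for nine. For large $n$ it grows as $(2e/\pi)^{2n}/(2\pi n)$, which is
a factor close to $3$ per pulse. The gain survives as $\Omega T\to0$,
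although the two sets of fractions $\Delta_j/T$ converge, because their small
difference contributes at the leading order of the leakage.
Table~\ref{table} gives the four-pulse comparison at finite times.

\begin{table}[t]
\caption{Optimal four-pulse sequences for $\sinh\sigma=2$, $1$ and $1/2$,
with $\Delta_3=\Delta_1$ and $\Delta_4=\Delta_0$. The entries are rounded
values of Eqns.~(\ref{opt}) and (\ref{seq}). The last column is the lower
bound (\ref{bessel}) for the sequence of Refs.~\cite{dhar,singh}, whose
fractions are $0.0955$, $0.25$ and $0.3090$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Omega T$&$\Delta_0/T$&$\Delta_1/T$&$\Delta_2/T$&$\delta_*$&
$\delta_{\rm U}\geq$\\ \hline
3.078&0.0996&0.2498&0.3013&$2.15\times10^{-6}$&$1.65\times10^{-5}$\\
5.490&0.1092&0.2478&0.2861&$5.95\times10^{-4}$&$3.46\times10^{-3}$\\
8.497&0.1303&0.2394&0.2606&$3.20\times10^{-2}$&$1.05\times10^{-1}$
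\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
\noindent{\bf Gain in storage time:}
At $\Omega T=2n$, the asymptotic form
${\cal J}_n(n)\approx0.447\,n^{-1/3}$~\cite{watson} shows that
$\delta_{\rm U}\geq0.79\,n^{-2/3}$ for large $n$. At the same duration, the
first two terms of Eqn.~(\ref{chi}) give $e^{-\sigma}<3/4$, and hence
$\delta_*\leq4\,(9/16)^n$. Stretching a sequence is equivalent to increasing
$\Omega$ and cannot reduce $\delta$. For a tolerance $\delta=1/n$ and large
$n$, Uhrig's sequence is therefore limited to $\Omega T<2n$, whereas the
optimal sequence reaches $\Omega T=[1-o(1)]\,n\pi$.

As an example, take a tolerance of $10^{-4}$ and $120$ ideal kicks, the
number in the thirty four-pulse cycles of Ref.~\cite{singh}. The repeated
cycle has exceeded the tolerance by $\Omega T=60\pi\approx188$. There the
cycles add in phase in Eqn.~(\ref{filter}), and
${\cal J}_5(\pi)\approx0.052$ gives $\sqrt\delta>0.12$. The $120$-pulse Uhrig
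sequence has exceeded it by $\Omega T=242$, where Eqn.~(\ref{bessel}) gives
$\sqrt\delta>0.17$. For the optimal sequence, $\cosh121\sigma=100$ gives
$\sigma\approx0.0438$. The sum in Eqn.~(\ref{chi}) equals
$\pi^2/8-\frac12\int_0^\sigma\ln\coth(y/2)\,dy$, and we find that the
tolerance is met beyond $\Omega T=347$.

\medskip
\noindent{\bf Number of pulses required:}
Ref.~\cite{dhar} defined the cost of the scheme as the least number of pulses
that limits the leakage to $\delta$ at time $T$, and bounded it by a constant
times $ET\,2^{\sqrt{\log_2(E^2T^2/\delta)}}$. The theorem determines this
cost. With $\cosh L=\delta^{-1/2}$, it is the least $N=n-1$ for which
$\Theta_n(L/n)\geq\Omega T$. At fixed $L$ and large $n$,
\begin{align}
n\pi-\Theta_n(L/n)&=2\sum_j\arctan\frac{\sinh(L/n)}{\sin\theta_j}\nonumber\\
&=\frac{4L}\pi\ln n+O(1).
\end{align}
Here we used $|\arctan y-y|\leq y^3/3$ together with
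$\sum_j1/\sin\theta_j=(2n/\pi)\ln n+O(n)$ and
$\sum_j1/\sin^3\theta_j=O(n^3)$. For fixed $\delta$ and large $\Omega T$, the
cost is thus
\begin{equation}
N=\frac{\Omega T}\pi+\frac{4L}{\pi^2}\ln(\Omega T)+O(1).
\end{equation}

\subsection{Preservation of entanglement and coherence}
\noindent{\bf Two-qubit states:}
The theorem applies to the three subspaces studied in Ref.~\cite{singh}, with
any bounded environment included in $\Omega$. For
$\{|01\rangle,|10\rangle\}$, the leak fraction at time $T$ is at most
$\sech^2n\sigma$. For $|11\rangle$ and for the singlet, the fidelity $F$ of
the final two-qubit state $\rho$ is at least $\tanh^2n\sigma$. In the singlet
case, the expectation of the partial transpose $\rho^{PT}$ in
$(|00\rangle+|11\rangle)/\sqrt2$ equals $\frac12-F$. The entanglement
parameter $\eta$ of Ref.~\cite{singh}, the magnitude of the negative
eigenvalue of $\rho^{PT}$, therefore satisfies
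\begin{equation}
\eta\geq\tfrac12-\sech^2n\sigma .
\end{equation}

\medskip
\noindent{\bf Dephasing of a qubit:}
Let $H=|0\rangle\langle0|\otimes H_++|1\rangle\langle1|\otimes H_-$ have
spectral width at most $\Omega$, and apply $\pi$ pulses about the $x$ axis.
Up to a final spin flip, the propagator has the form
$I\otimes B_0+\sigma_z\otimes B_z$, where $B_z$ is half the difference of the
two products in which $H_+$ and $H_-$ alternate. With the intervals
(\ref{seq}), Eqn.~(\ref{swap}) gives $\Vert B_z\Vert\leq\sech n\sigma$. For a
single bath spin with $H_\pm=\frac12z\Omega(Z\cos\beta\pm X\sin\beta)$, the
norm $\Vert B_z\Vert$ equals the leakage amplitude of Sec.~\ref{lower}. No
other timing of $N$ such pulses can therefore match this guarantee.

\section{Concluding Remarks}
\label{concl}
We have determined the smallest leakage that $N$ super-Zeno kicks can
guarantee against a Hamiltonian of given spectral width, and the unique
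sequence that attains it. Compared with the sequences in use, it needs only
new delays and an upper bound on $\Omega$. An overestimate of $\Omega$ leaves
the guarantee valid.

The result is theoretical and assumes ideal kicks and a bounded,
time-independent Hamiltonian. If the actual kicks are unitaries
$\tilde{\bf K}_j$ and the delays have errors $e_j$, the triangle inequality
shows that the leakage amplitude grows by at most
$\sum_j\Vert\tilde{\bf K}_j-{\bf J}\Vert+\frac\Omega2\sum_j|e_j|$. In the
experiment of Ref.~\cite{singh} the kicks took up most of each cycle and the
spins relaxed irreversibly, so our figures are not predictions for those
data. The optimum refers to the worst case at the final time, and other
timings can do better for a particular Hamiltonian or noise spectrum. Our
lower bound covers deterministic sequences of kicks $e^{i\alpha{\bf P}}$. The
corresponding optimum for pulses of finite strength, or for pulses that act
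nontrivially within ${\cal P}$ and ${\cal Q}$, remains to be found.

\end{document}
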